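\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,esint,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\defas}{\coloneqq}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand*{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Thermoviscoelasticity without second gradients]{Existence and partial regularity in large-strain thermoviscoelasticity without second gradients}
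\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasistatic Kelvin-Voigt solids at large strains in two and three dimensions, with frame-indifferent stresses and without higher-order gradients. The viscous stress is linear in the strain rate. The stored energy has arbitrary polynomial growth in the deformation gradient and its inverse, and no convexity is assumed. The viscosity can be prescribed freely on any compact set of strains. At extreme strains it dominates the elastic stress and obeys an Arrhenius-type law in the temperature, which is uniform in space and is raised by the dissipated heat. For all bi-Lipschitz initial data we construct global weak solutions, with no defect measure in the force balance, whose deformations are Sobolev homeomorphisms. For smooth data, and with an arbitrarily small heat supply in three dimensions, these solutions are smooth in space outside a closed null set of particles. In the plane, partial regularity also holds for the isothermal problem, where the stress may have a singular part on this null set.
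\end{abstract}

\maketitle

\section{Introduction}

The static theory of nonlinear elasticity accommodates frame indifference, nonconvex energies, and infinite resistance to total compression. Finding a global evolutionary theory with the same features is a long-standing problem, see \cite{Ball}. A natural candidate is a Kelvin-Voigt solid. Without inertia, its deformation $y \colon [0,T] \times \Omega \to \R^d$ satisfies
\begin{equation}\label{force}
-\diver\big(\partial_F W(\nabla y) + \partial_{\dot F} R(\nabla y, \nabla \dot y, \theta)\big) = f \qquad \text{in } [0,T] \times \Omega,
\end{equation}
where $W$ is the stored energy density, $R$ the dissipation potential, $\theta$ the temperature, and $f$ a body force. As stressed by {\sc Antman} \cite{Antman}, $R$ may depend on $F$ and $\dot F$ only through $C = F^TF$ and $\dot C$. This rules out the viscous stress $\nabla \dot y$ and the uniformly monotone laws for which global weak solutions are known \cite{FD, Tvedt}.

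For frame-indifferent viscosities, the one-dimensional theory is well developed \cite{AS, BS, MOS, MS}. In higher dimensions there are solutions near equilibrium \cite{PF}, short-time solutions \cite{LM}, and measure-valued solutions \cite{Demoulini}. Global weak solutions have been obtained after adding to the energy a term $\int_\Omega H(\nabla^2 y) \di x$ of growth $p>d$. We refer to \cite{BKS, FK} for the isothermal case, and to {\sc Mielke \& Roub\'{\i}\v{c}ek} \cite{MR} and {\sc Badal, Friedrich \& Kru\v{z}\'ik} \cite{BFK} for thermoviscoelasticity. The latter work is our starting point. The additional term makes $\nabla y$ continuous, bounds $\det \nabla y$ from below, and provides compactness, but it changes the order of the equation at every strain. The recent articles \cite{BFHKM, BKK} record that existence without it remains open.

Here we treat \eqref{force} as it stands, for $d \in \{2,3\}$ and $R$ quadratic in $\dot F$. We consider a body which conducts heat so well that its temperature depends on time only. The heat balance then reads
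\begin{equation}\label{heat}
c_V \dot\theta = \int_\Omega \partial_{\dot F} R(\nabla y, \nabla \dot y, \theta) : \nabla \dot y \di x + h \qquad \text{in } [0,T],
\end{equation}
with heat capacity $c_V>0$ and heat supply $h \ge 0$. Our structural assumption concerns only the size of the viscosity at extreme strains. There it has to dominate the elastic stress and to decrease with the temperature. The model case is the Arrhenius-type factor
\begin{equation}\label{arrhenius}
\omega(F,\theta) = \exp\Big( \big(a_0 + \tfrac{a_1}{\theta}\big) \log\big(|F|^2 + |F^{-1}|^2\big) \Big),
\end{equation}
where $a_1>0$ may be arbitrarily small. Viscosities which stiffen under extreme compression are familiar from the one-dimensional theory \cite{AS}.

Our first result (Theorem \ref{thm:existence}) gives global weak solutions of \eqref{force}--\eqref{heat} for large data. It covers Ogden, Mooney-Rivlin, and multiwell energies, including terms like $(\det F)^{-q}$. The deformations are homeomorphisms with positive Jacobian at all times. Our second result (Theorem~\ref{thm:regularity}) shows that, for smooth data, they solve \eqref{force} classically outside a closed null set of particles which does not depend on $t \in [0,T]$. In three dimensions this uses $\inf h>0$. Thus, the regularity imposed by the second gradient in \cite{BFK, MR} is produced by the equation itself on an open set of full measure. We also prove weak-strong uniqueness (Proposition \ref{prop:ws}), and we treat \eqref{force} alone for prescribed temperatures, including the planar isothermal problem (Theorem \ref{thm:prescribed}). We know of no earlier large-data result of either kind for \eqref{force} with $d \ge 2$ in the literature. What remains open is listed in Remark \ref{rem:limits}.

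Let us describe the proofs along with the plan of the paper. Section \ref{sec:model} contains the assumptions and the results. In Section \ref{sec:scheme} we mollify the equation in the deformed configuration, in the spirit of {\sc Leray} \cite{Leray}. The basic estimates control $\omega$ and the stress only in $L^1$, so both could concentrate. Here the thermal coupling helps. Dissipation raises $\theta$ and lowers the exponent in \eqref{arrhenius}, and this yields a bound for $\omega$ in $L \log L$ (Lemma \ref{lem:log}). The computation resembles the estimates with decreasing exponents of \cite{BC}, but the decrease is supplied by the heat balance.

At each time, the force balance is a linear elliptic system for the velocity with unbounded coefficients of size $\omega/\det \nabla y$. In Section \ref{sec:local} we localize it with cut-off functions which vary only across well-chosen spheres. This device is taken from {\sc Briane \& Casado-D\'iaz} \cite{BCD} and {\sc Bella \& Sch\"affner} \cite{BeS}. For merely integrable coefficients it just fails in three dimensions. By Trudinger's inequality on two-dimensional spheres, the missing integrability is exactly the logarithm gained from heating.

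In Section \ref{sec:existence} we exclude oscillations of $\nabla y$. Near almost every particle we compare the solution with a homogeneous motion over the whole time interval, and obtain a Gronwall inequality whose constant depends on the particle. Propagation of compactness in time is a known principle, see \cite{BB, FD, Masmoudi}. Using it particle by particle is what removes the need for convexity. In Section \ref{sec:regularity} the same estimates are iterated over scales, as in the partial regularity theory for elliptic problems \cite{Evans} and in large-scale regularity \cite{AL}. Section \ref{sec:rest} contains the two remaining proofs.

\section{The model and main results}\label{sec:model}

\subsection{Setting and modeling assumptions}

Throughout, $d \in \{2,3\}$, $\Omega \subset \R^d$ is a bounded Lipschitz domain, and $I \defas [0,T]$ with $T>0$ arbitrary. We write $|F|$ for the Frobenius norm, $GL^+(d)$ for the matrices with positive determinant, $e(v) \defas \sym \nabla v$, and $\fint$ for averages. The body is clamped. The set $\mathcal Y$ of \emph{admissible deformations} consists of the homeomorphisms $y$ of $\overline\Omega$ with $y = \id$ on $\partial\Omega$, $y, y^{-1} \in W^{1,4}(\Omega;\R^d)$, and $\det \nabla y>0$ a.e.

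Fix $a_0 \ge 4$, $\theta_*>0$, $0<c_0<C_0$, and $a \in C^1([\theta_*,\infty))$ with $a \ge a_0$ and $a'<0$. For $F \in GL^+(d)$ set
\[
N(F) \defas |F|^2 + |F^{-1}|^2, \qquad \ell(F) \defas \log N(F) \ge 1, \qquad \omega(F,\theta) \defas N(F)^{a(\theta)}.
\]
With $J = \det F$ we have $J^{\pm1} \le N^{3/2}$, and hence
\begin{equation}\label{elementary}
\max\big\{ J,\ J^{-1},\ |F|^8,\ J|F^{-1}|^4,\ (|F|^2/J)^{3/2} \big\} \le \omega(F,\theta).
\end{equation}

\noindent\textbf{Stored energy:} We assume that
\begin{enumerate}[label=(W.\arabic*)]
\item $W \in C^2(GL^+(d))$ and $W \ge 0$;
\item $W(QF) = W(F)$ for all $Q \in SO(d)$;
\item \label{W3} $W(F) + |S(F)| \le C_0 N(F)^{a_0}$, where $S(F) \defas \partial_F W(F) F^T$.
\end{enumerate}
By (W.2), the elastic Kirchhoff stress $S(F)$ is symmetric.

\smallskip
\noindent\textbf{Dissipation potential:} With $C = F^TF$ and $\dot C = \dot F^T F + F^T \dot F$, we assume for $\theta \ge \theta_*$ that
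\begin{enumerate}[label=(D.\arabic*)]
\item $R(F,\dot F,\theta) = \frac12 \dot C : D(C,\theta) \dot C$, where $D$ is $C^1$ and $D_{ijkl} = D_{jikl} = D_{klij}$;
\item \label{D2} $c_0\, \omega(F,\theta) |\sym(\dot F F^{-1})|^2 \le 2R(F,\dot F,\theta) \le C_0\, \omega(F,\theta) |\sym(\dot F F^{-1})|^2$.
\end{enumerate}
In terms of $L = \dot F F^{-1}$, the viscous Kirchhoff stress is
\[
\bV(F,\theta) L \defas \partial_{\dot F} R(F, LF, \theta) F^T = 4 F \big( D(C,\theta) (F^T (\sym L) F) \big) F^T.
\]
The tensor $\bV$ is symmetric, depends on $L$ only through $\sym L$, and takes symmetric values. The \emph{dissipation rate} is $\xi \defas 2R = \bV L : L$.

\begin{remark}[Examples and comparison to \cite{BFK}]
Since $a_0$ is arbitrary, \ref{W3} admits every energy which, together with its derivative, grows polynomially in $F$ and $F^{-1}$. A model for \ref{D2} is $2R = \omega |\sym(\dot F F^{-1})|^2 = \frac14 \omega \operatorname{tr}(C^{-1}\dot C C^{-1} \dot C)$ with $\omega$ from \eqref{arrhenius}. Call its tensor $D^1$. Let $D^0$ be any bounded and uniformly positive definite tensor as in \cite{BFK, MR}, of class $C^1$, and let $\chi$ be a cut-off function with compact support in the positive definite matrices. Then $\chi D^0 + (1-\chi) D^1$ satisfies (D.1)--(D.2). So the viscous law of \cite{BFK, MR} can be kept, for all strain rates, on an arbitrarily large compact set of strains.
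\end{remark}

\noindent\textbf{Data and weak formulation:} Let $f \in L^\infty(I \times \Omega;\R^d)$ and $0 \le h \in L^\infty(I)$. Let $\theta_0 > \theta_*$, and let $y_0 \in \mathcal Y$ be bi-Lipschitz. As is customary for energies which blow up under compression \cite{Ball}, we test the force balance with vector fields on the deformed configuration.

\begin{definition}[Weak solution]\label{def:weak}
Let $y \in C(I \times \overline\Omega;\R^d) \cap W^{1,\infty}(I; W^{1,6/5}(\Omega;\R^d))$ and $\theta \in W^{1,\infty}(I)$. We call $(y,\theta)$ a \emph{process} if $y(0) = y_0$, $\theta \ge \theta(0) = \theta_0$, $y(t) \in \mathcal Y$ for all $t$, the functions $\omega(\nabla y,\theta)$ and $\xi(\nabla y,\nabla \dot y,\theta)$ lie in $L^\infty(I;L^1(\Omega))$, and there is $v \in L^\infty(I;H^1_0(\Omega;\R^d))$ with $\dot y = v \circ y$ and $\nabla \dot y = (\nabla v \circ y) \nabla y$. Write $P \defas \partial_F W(\nabla y) + \partial_{\dot F} R(\nabla y,\nabla \dot y,\theta)$. A process is a \emph{weak solution} of \eqref{force}--\eqref{heat} if
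\begin{align}
\int_\Omega P (\nabla y)^T : (\nabla \vphi \circ y) \di x &= \int_\Omega f \cdot (\vphi \circ y) \di x \qquad \text{for all } \vphi \in C_c^1(\Omega;\R^d), \label{weak_force}\\
c_V \dot\theta &\ge \int_\Omega \xi(\nabla y,\nabla \dot y,\theta) \di x + h \label{weak_entropy}
\end{align}
hold for a.e.\ $t \in I$, and if for all $t \in I$
\begin{equation}\label{weak_energy}
\int_\Omega W(\nabla y(t)) \di x + c_V \theta(t) = \int_\Omega W(\nabla y_0) \di x + c_V \theta_0 + \int_0^t \Big( \int_\Omega f \cdot \dot y \di x + h \Big) \di t'.
\end{equation}
\end{definition}

Thus, as in \cite{FN}, \eqref{heat} is expressed by the balance of total energy and the entropy inequality. If $v$ is an admissible test function in \eqref{weak_force}, then \eqref{weak_energy} gives equality in \eqref{weak_entropy}.

\subsection{Existence, partial regularity, and uniqueness}

The above assumptions are in force from now on.

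\begin{theorem}[Existence]\label{thm:existence}
There exists a weak solution of \eqref{force}--\eqref{heat}.
\end{theorem}

\begin{theorem}[Partial regularity]\label{thm:regularity}
Let $y_0 \in C^{1,\alpha}_{\rm loc}(\Omega;\R^d)$ for some $\alpha \in (0,1)$. If $d=3$, let $\operatorname{ess\,inf} h>0$. Then there are a weak solution and a relatively closed set $\Sigma \subset \Omega$ of Lebesgue measure zero such that the following holds for every ball $U \subset\subset \Omega \setminus \Sigma$:\\
{\rm (i)} The map $y \colon I \to C^{1,\alpha}(\overline U;\R^d)$ is Lipschitz, $\inf_{I \times U} \det \nabla y>0$, and \eqref{force} holds in the sense of distributions in $U$ for a.e.\ $t$.\\
{\rm (ii)} If $W$, $D$, and $y_0$ are $C^\infty$ and $f \in L^\infty(I;W^{k,\infty}_{\rm loc}(\Omega;\R^d))$ for all $k$, then $y \colon I \to C^k(\overline U;\R^d)$ is Lipschitz for all $k$.
\end{theorem}

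\begin{proposition}[Weak-strong uniqueness]\label{prop:ws}
Let $f \in L^\infty(I;W^{1,\infty}(\Omega;\R^d))$. If a weak solution $(\tilde y,\tilde\theta)$ satisfies $\tilde y \in W^{1,\infty}(I;W^{2,\infty}(\Omega;\R^d))$ and $\inf \det \nabla \tilde y>0$, then it is the only weak solution.
\end{proposition}

\subsection{Prescribed temperature}

The same proofs apply to \eqref{force} alone.

\begin{theorem}[The mechanical problem]\label{thm:prescribed}
Let $\theta \in W^{1,\infty}(I)$ with $\theta(0) = \theta_0$ be given. In each of the following cases there is $y$ such that $(y,\theta)$ is a process,
\begin{equation}\label{energy_ineq}
\int_\Omega W(\nabla y(t)) \di x + \int_0^t \int_\Omega (\xi - f \cdot \dot y) \di x \di t' \le \int_\Omega W(\nabla y_0) \di x \qquad \text{for all } t \in I,
\end{equation}
and the stated conclusions hold.\\
{\rm (i)} If $\operatorname{ess\,inf} \dot\theta>0$, then \eqref{weak_force} holds for a.e.\ $t$. If also $y_0 \in C^{1,\alpha}_{\rm loc}$, then $y$ has the properties in Theorem~\ref{thm:regularity}.\\
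{\rm (ii)} If $d=2$, $\theta$ is constant, and $y_0 \in C^{1,\alpha}_{\rm loc}$, then $y$ has the properties in Theorem \ref{thm:regularity}. Moreover, there is a finite matrix-valued measure $\mathbf S$, concentrated on $I \times \Sigma$, such that for all $\vphi \in C_c^\infty(I \times \Omega;\R^2)$
\[
\int_I \int_\Omega \big( P (\nabla y)^T : (\nabla \vphi \circ y) - f \cdot (\vphi \circ y) \big) \di x \di t + \int_{I \times \Sigma} (\nabla \vphi \circ y) : \di \mathbf S = 0.
\]
\end{theorem}

\begin{remark}[What is not covered]\label{rem:limits}
We do not treat finite heat conductivity, a temperature-dependent $W$, or traction boundary conditions, all of which are included in the second-gradient theory \cite{BFK, MR}, and we do not treat inertia. Condition \ref{D2} excludes tensors $D$ which are bounded at all strains. The isothermal problem remains open for $d=3$, and we do not know whether $\mathbf S = 0$ in Theorem \ref{thm:prescribed}(ii). Partial regularity is proved for the solutions we construct, not for every weak solution.
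\end{remark}

\section{Approximation scheme}\label{sec:scheme}

\subsection{Well-definedness of the scheme}

Let $\eps \in (0,1)$, let $\zeta_\eps \ge 0$ be a radial mollifier supported in $B_\eps(0)$, and set $\Omega_\eps \defas \{z \in \Omega \colon \dist(z,\partial\Omega)>2\eps\}$. Given $(y,\theta)$, we abbreviate $F = \nabla y$, $J = \det F$, $\omega = \omega(F,\theta)$, and $\ell = \ell(F)$. For a function $\phi$ on $\Omega$ let
\[
\langle \phi \rangle(z) \defas \int_\Omega \zeta_\eps(z - y(x)) \phi(x) \di x.
\]
If $y$ is Lipschitz and $y = \id$ on $\partial\Omega$, the degree formula gives $\langle J \rangle = 1$ in $\Omega_\eps$. We set
\[
\bA \defas \langle \bV(F,\theta) \rangle, \qquad G \defas \langle S(F) \rangle, \qquad g \defas \langle f \rangle, \qquad w \defas \langle \omega \rangle.
\]
Note that $\langle 1 \rangle^2 \le \langle J \rangle \langle J^{-1} \rangle$. Thus \eqref{elementary}, \ref{W3}, and \ref{D2} show that in $\Omega_\eps$
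\begin{equation}\label{structure}
w \ge 1, \qquad c_0 w |\sym M|^2 \le \bA M : M \le C_0 w |\sym M|^2, \qquad |G| + |g|^2 \le Cw
\end{equation}
for all $M \in \R^{d \times d}$. By Korn's inequality there is a unique $v \in H^1_0(\Omega_\eps;\R^d)$, extended by zero, with
\begin{equation}\label{elliptic}
-\diver(\bA \nabla v + G) = g \qquad \text{in } \Omega_\eps.
\end{equation}
With $\cD \defas \int \bA \nabla v : \nabla v \di z$, the approximate problem is
\begin{equation}\label{scheme}
\dot y = (\zeta_\eps * v) \circ y, \qquad c_V \dot\theta = \cD + h + \eps, \qquad y(0) = y_0, \quad \theta(0) = \theta_0.
\end{equation}
We write $L \defas (\zeta_\eps * \nabla v) \circ y$ and $E \defas \sym L$, so that $\dot F = LF$. Constants $C$ may depend on $T$ and the data, but never on $\eps$.

\begin{proposition}[Approximate solutions]\label{prop:scheme}
Problem \eqref{scheme} has a solution on $I$, and each $y(t) \in \mathcal Y$ is bi-Lipschitz. For a.e.\ $t$ it holds that
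\begin{gather}
\int_\Omega \xi \di x \le \cD = \int_\Omega f \cdot \dot y \di x - \frac{\di}{\di t} \int_\Omega W(F) \di x, \label{balance}\\
\|v\|_{H^1}^2 + \int_\Omega \big( \omega |E|^2 + J|L|^2 \big) \di x \le C\cD, \label{diss_bound}\\
\cD + \dot\theta + \int_\Omega \omega \di x + \|y\|_{W^{1,8}} + \|y^{-1}\|_{W^{1,4}} + \|\dot y\|_{W^{1,6/5}} \le C. \label{basic}
\end{gather}
\end{proposition}

\begin{proof}
Consider the open set of pairs $(y,\theta)$ with $y \in W^{1,\infty}$, $y = \id$ on $\partial\Omega$, $\operatorname{ess\,inf} J>0$, and $\theta>\theta_*$. On this set, $\bA, G, g \in L^\infty$ depend on $(y,\theta)$ in a locally Lipschitz way, uniformly in $t$. So do $v \in H^1_0$, $\cD$, and $(\zeta_\eps * v) \circ y \in W^{1,\infty}$. Hence \eqref{scheme} has a local solution by the Picard-Lindel\"of theorem. The map $y(t)$ is the composition of $y_0$ with the flow of a smooth field with compact support in $\Omega$. It is therefore bi-Lipschitz and lies in $\mathcal Y$.

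Jensen's and Korn's inequalities give \eqref{diss_bound} and the inequality in \eqref{balance}. Since $\int_\Omega S(F) : L \di x = \int G : \nabla v \di z$ and $\int_\Omega f \cdot \dot y \di x = \int g \cdot v \di z$, testing \eqref{elliptic} with $v$ gives the identity in \eqref{balance}. As $G$ is symmetric, the same test and \eqref{structure} yield $\cD \le C \int_\Omega \omega \di x$. Next, $\partial_t N(F) = 2(FF^T - F^{-T}F^{-1}) : E$. Since $a$ decreases and $\dot\theta \ge 0$, this shows
\begin{equation}\label{omega_dot}
|\dot\ell| \le 2|E|, \qquad \dot\omega \le C\omega|E|.
\end{equation}
Therefore $\frac{\di}{\di t} \int_\Omega \omega \le C (\cD \int_\Omega \omega)^{1/2} \le C \int_\Omega \omega$, which bounds the first three terms in \eqref{basic}. The others are bounded by \eqref{elementary}, using $\int_\Omega |\nabla y^{-1}|^4 \di z = \int_\Omega J|F^{-1}|^4 \di x$ and H\"older's inequality for $|\dot F|^{6/5} \le (J|L|^2)^{3/5} (|F|^2/J)^{3/5}$. Finally, $\|L\|_\infty \le C(\eps)$, so $F$ and $F^{-1}$ remain bounded and the solution extends to $I$.
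\end{proof}

\subsection{A priori bounds from heating}

The next lemma uses the heat balance only through $\dot\theta>0$ and $\cD \le C\dot\theta$. We define
\[
\Xi \defas \sup_{t \in I} \omega + \int_I J |\nabla v \circ y|^2 \di t, \qquad
\Xi' \defas \sup_{t \in I} \omega\ell + \int_I \Big( \frac{J|\nabla v \circ y|^2}{\dot\theta} + \dot\theta\, \omega \ell^2 \Big) \di t.
\]
By \eqref{diss_bound}--\eqref{omega_dot}, $\Xi$ is bounded in $L^1(\Omega)$.

\begin{lemma}[Logarithmic gain]\label{lem:log}
There is $c>0$ such that a.e.\ in $I \times \Omega$
\begin{equation}\label{log_ode}
\partial_t(\omega\ell) + c\, \dot\theta\, \omega\ell^2 \le C \omega|E|^2 / \dot\theta,
\end{equation}
and $\int_\Omega \Xi' \di x \le C$. If $\dot\theta \ge \gamma$ for a constant $\gamma>0$, then for all large $k$
\begin{equation}\label{tail}
\sup_{t \in I} \int_\Omega (\omega\ell - k)_+ \di x \le \frac{C}{\gamma \log k}.
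\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_t(\omega\ell) = a'(\theta) \dot\theta\, \omega\ell^2 + (a(\theta)\ell + 1) \omega \dot\ell$. Since $\theta$ is bounded, $a'(\theta) \le -2c$ for some $c>0$. The last term is at most $C\omega\ell|E|$, and Young's inequality gives \eqref{log_ode}. By \eqref{diss_bound} and $\cD \le C\dot\theta$, the integrals over $\Omega$ of $\omega|E|^2/\dot\theta$ and of $J|\nabla v \circ y|^2/\dot\theta$ are bounded. This proves the bound on $\Xi'$. On $\{\omega\ell>k\}$ we have $\ell \ge c' \log k$. So the integral $\mathcal T$ in \eqref{tail} satisfies $\dot{\mathcal T} + cc'\gamma (\log k) \mathcal T \le C$, and $\mathcal T(0) = 0$ for large $k$.
\end{proof}

\section{Local estimates}\label{sec:local}

To treat both dimensions at once, we set $\Phi(b) \defas b^2/(1+b)$ and
\[
(\Phi_*(b), \omega_*) \defas (\Phi(b), \omega) \ \text{ if } d=2, \qquad (\Phi_*(b), \omega_*) \defas (b\log(1+b), \omega\ell) \ \text{ if } d=3.
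\]
The functions $\Phi \le \Phi_*$ are convex and increasing on $[0,\infty)$. We call a matrix $\bar F \in GL^+(d)$, or a continuous path of such matrices, \emph{$K$-bounded} if $|\bar F|, |\bar F^{-1}| \le K$. In this section constants may depend on $K$.

\subsection{The force balance at a fixed time}

Fix a time, a ball $B_r \subset \Omega_\eps$ with $r \le 1$, and a $K$-bounded $\bar F$. The coefficients of the homogeneous state $\bar F$ are $\bar\bA \defas \bV(\bar F,\theta)/\det \bar F$ and $\bar G \defas S(\bar F)/\det \bar F$. We measure the distance to them by $b \defas |\bA - \bar\bA| + |G - \bar G|$ and
\[
\mu \defas \fint_{B_r} \Phi(b), \qquad \mu_* \defas \fint_{B_r} \Phi_*(b), \qquad \tau_k \defas \fint_{B_r} \Phi_*(b) \mathbf 1_{\{b>k\}}.
\]
By \eqref{structure}, $w$ is comparable to $1+b$. In particular, $b^2/w \le C\Phi(b)$.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
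Let $p$ be affine and $u \defas v - p$. For all $k \ge 1$ and $\lambda \in (0,1]$,
\begin{equation}\label{cacc}
\fint_{B_{r/2}} \big( w|e(u)|^2 + |\nabla u|^2 \big) \le Ck \fint_{B_r} \frac{|u|^2}{r^2} + C\Big( \frac{\tau_k}{\lambda} + \frac{\lambda}{k} \Big) \fint_{B_r} \Big( |\nabla u|^2 + \frac{|u|^2}{r^2} \Big) + C\mu(1 + |\nabla p|^2) + Cr^2.
\end{equation}
\end{lemma}

\begin{proof}
We rescale $B_r$ to $B_1$, keeping gradients fixed. Then $|g|^2 \le Cr^2 w$. We have $-\diver(\bA \nabla u + H) = g$, where $H \defas (\bA - \bar\bA)\nabla p + G - \bar G$ is symmetric and $|H|^2/w \le C\Phi(b)(1 + |\nabla p|^2)$. We test with $\eta^2 u$ for a Lipschitz cut-off function $\eta$. Young's inequality and $\int_{B_1} w \le C(1+\mu)$ give
\begin{equation}\label{cacc1}
\int_{B_1} \eta^2 w |e(u)|^2 \le C \int_{B_1} \big( (1+b)|\nabla\eta|^2 + 1 \big) |u|^2 + C\mu(1 + |\nabla p|^2) + Cr^2.
\end{equation}
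Let $\mathcal U \defas \|u\|_{H^1(B_1)}^2$, which we may assume positive. By Chebyshev's inequality there is a set $\mathcal I \subset (\frac12,1)$ with $|\mathcal I| \ge \frac14$ such that for $\varrho \in \mathcal I$
\[
\|u\|^2_{H^1(\partial B_\varrho)} \le 8\,\mathcal U, \qquad \int_{\partial B_\varrho \cap \{b>k\}} \Phi_*(b) \le C\tau_k.
\]
We choose $\eta(z) \defas |\mathcal I \cap (|z|,1)|/|\mathcal I|$. Then $\eta = 1$ on $B_{1/2}$ and $|\nabla\eta(z)| \le 4 \cdot \mathbf 1_{\mathcal I}(|z|)$. We claim that
\begin{equation}\label{sphere}
\int_{\partial B_\varrho \cap \{b>k\}} b|u|^2 \le C\Big( \frac{\tau_k}{\lambda} + \frac{\lambda}{k} \Big) \mathcal U \qquad \text{for } \varrho \in \mathcal I.
\end{equation}
For $d=2$ this follows from $H^1(\partial B_\varrho) \subset L^\infty(\partial B_\varrho)$. For $d=3$, Trudinger's inequality \cite{Trudinger} provides a universal $c>0$ such that $\phi \defas c|u|^2/\mathcal U$ satisfies $\int_{\partial B_\varrho} e^\phi \le C$. We use $s\phi \le s\log s + e^\phi$ with $s = b^2/\lambda$. For $b>k$ this gives
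\[
b\phi \le b \log(b^2/\lambda) + \lambda e^\phi/b \le C\Phi_*(b)/\lambda + \lambda e^\phi/k,
\]
and \eqref{sphere} follows. On $\{b \le k\}$, the integrand on the right of \eqref{cacc1} is at most $Ck|u|^2$. We conclude with $w \ge 1$ and Korn's inequality on $B_{1/2}$.
\end{proof}

Let $p_r$ be the affine map for which $v - p_r$ and its gradient have mean zero on $B_r$. Set $L_r \defas \nabla p_r$ and
\begin{gather*}
\Lambda(r) \defas \fint_{B_r} |\nabla v|^2, \qquad Y(r) \defas \fint_{B_r} |\nabla v - L_r|^2, \qquad \beta(r) \defas \fint_{B_r} \frac{|v - p_r|^2}{r^2},\\
X(r) \defas \fint_{B_{r/2}} \big( w|e(v) - \sym L_r|^2 + |\nabla v - L_r|^2 \big).
\end{gather*}
Then $\Lambda = Y + |L_r|^2$, and $\beta \le CY$ by Poincar\'e's inequality.

\begin{lemma}[Decay of the velocity excess]\label{lem:decay}
Suppose that $\mu_* \le 1$ and let $\Pi \defas \mu_*(1 + |L_r|^2) + r^2$. Then for $\vt \in (0,\frac1{16}]$
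\[
X(r) \le C(Y(r) + \Pi), \qquad Y(\vt r) \le \big( C_1\vt^2 + C_\vt \sqrt{\mu_*} \big) Y(r) + C_\vt \Pi,
\]
where $C$ and $C_1$ do not depend on $\vt$.
\end{lemma}

\begin{proof}
The first bound is \eqref{cacc} with $k = \lambda = 1$. For the second, rescale as before and write $u = v - p_r$, $Y = Y(r)$, and $Z \defas \mu_* Y + \Pi$. Then
\[
-\diver(\bar\bA \nabla u) = \diver Q + g, \qquad Q \defas (\bA - \bar\bA) e(u) + H.
\]
By the Cauchy-Schwarz inequality and the first bound,
\[
\Big( \int_{B_{1/2}} |Q| + |g| \Big)^2 \le C \int_{B_1} \frac{b^2}{w} \int_{B_{1/2}} w\big( |e(u)|^2 + 1 + |L_r|^2 \big) + Cr^2 \le CZ.
\]
Let $\hat u$ be the mollification of $u$ at scale $\vt^4$, so that $\int_{B_{1/4}} |u - \hat u|^2 \le C\vt^8 Y$. In $B_{1/4}$ it solves a system with the constant Legendre-Hadamard elliptic tensor $\bar\bA$, whose right-hand side is bounded in $C^2$ by $C_\vt \sqrt Z$. Interior estimates give $\|\hat u\|^2_{C^2(B_{1/8})} \le CY + C_\vt Z$. Hence the first-order Taylor polynomial $\hat p$ of $\hat u$ at the center satisfies
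\[
|\nabla \hat p|^2 \le CY + C_\vt Z, \qquad \vt^{-2} \fint_{B_{2\vt}} |u - \hat p|^2 \le C\vt^2 Y + C_\vt Z.
\]
Now apply \eqref{cacc} on $B_{2\vt}$ with $p = p_r + \hat p$, $k=1$, and $\lambda = \sqrt{\mu_*}$ (or $\lambda \to 0$ if $\mu_* = 0$). On this ball, $\mu$ and $\tau_1$ are at most $C_\vt \mu_*$. We obtain
\[
Y(\vt r) \le C\vt^2 Y + C_\vt \big( Z + \sqrt{\mu_*}(Y + Z) + \mu_*(1 + |L_r|^2 + Y + Z) \big),
\]
which is the claim.
\end{proof}

\subsection{Passing between the two configurations}

We measure the distance of $F$ from $\bar F$ by $q \defas \min\{|F\bar F^{-1} - \Id|, \frac12\}^2$. On $\{q<\frac14\}$, $F$ lies in a compact subset of $GL^+(d)$ which depends only on $K$. It follows that
\begin{equation}\label{q_bounds}
|F - \bar F|^2 \le C\omega q, \qquad \omega \le C + 4\omega q.
\end{equation}
For a ball $B_s(x) \subset\subset \Omega$ in the reference configuration, we define the \emph{strain excesses}
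\[
m(s,\bar F) \defas \fint_{B_s(x)} \omega q, \qquad m_*(s,\bar F) \defas \fint_{B_s(x)} \omega_* q.
\]
From now on, the balls $B_r$ in the deformed configuration are centered at $y(t,x)$.

\begin{lemma}[Comparison of balls and excesses]\label{lem:transfer}
Given $K_0$, the following holds for every sufficiently small $\kappa>0$, with constants depending also on $\kappa$. Suppose that $s \le 1$, $\fint_{B_s(x)} \omega \le K_0$, and $r \defas \kappa s \ge 4\eps$. Then $B_{2r} \subset y(B_s(x))$, $B_r \subset \Omega_\eps$, and on $B_r$
\begin{equation}\label{transfer}
\mu \le Cm(s,\bar F), \qquad \mu_* \le Cm_*(s,\bar F), \qquad \tau_k \le \frac{C}{\log(1+k)} \fint_{B_s(x)} \omega\ell^2.
\end{equation}
If moreover $\vt \le \kappa^2$ and $\fint_{B_{\vt s}(x)} \omega \le K_0$, then
\begin{equation}\label{transfer_back}
\fint_{B_{\vt s}(x)} \big( \omega|E - \sym L_r|^2 + J|L - L_r|^2 \big) \le C_\vt X(r).
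\end{equation}
\end{lemma}

\begin{proof}
By Morrey's inequality and \eqref{elementary}, $y(B_s(x))$ lies in the ball of radius $CK_0^{1/8}s$ around $y(x)$. Conversely, let $\varrho \defas \dist(y(x), y(\partial B_s(x)))$. Then $B_\varrho \subset y(B_s(x))$, and Morrey's inequality for $y^{-1}$ gives
\[
s \le C\varrho^{1-d/4} \Big( \int_{B_s(x)} J|F^{-1}|^4 \Big)^{1/4} \le C\varrho^{1-d/4} s^{d/4} K_0^{1/4}.
\]
Thus, for small $\kappa$, we have $B_{2\kappa s} \subset y(B_s(x)) \subset B_{s/(4\kappa)}$. The first inclusion implies $B_r \subset \Omega_\eps$. The second one, applied with $\vt s$, gives $y(B_{\vt s}(x)) \subset B_{r/4}$. Then \eqref{transfer_back} follows from Jensen's inequality.

Let $b_0 \defas |\bV(F,\theta)/J - \bar\bA| + |S(F)/J - \bar G|$. Since $\langle J \rangle = 1$, we have $b \le \langle Jb_0 \rangle$. For any convex increasing $\Psi \ge 0$, Jensen's inequality yields $\int_{B_r} \Psi(b) \le \int_{B_s(x)} J\Psi(b_0)$. On $\{q<\frac14\}$ we have $b_0 \le C\sqrt q$. Everywhere, $Jb_0 \le C\omega$ and $\log(1+b_0) \le C\ell$. The choices $\Psi = \Phi$, $\Psi = \Phi_*$, and $\Psi(b) = b\log^2(1+b)$ give \eqref{transfer}.
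\end{proof}

\subsection{Evolution of the strain excess}

We say that $\bar L \in L^2(I;\R^{d \times d})$ \emph{generates} the path $\bar F$ given by $\dot{\bar F} = \bar L \bar F$ and $\bar F(0) = \nabla y_0(x)$. This path is $K$-bounded with $K$ depending only on $y_0$, $T$, and $\|\bar L\|_{L^2}$.

\begin{lemma}[Comparison with a homogeneous motion]\label{lem:ode}
Let $\bar L$ with $\|\bar L\|_{L^2} \le K$ generate the $K$-bounded path $\bar F$. Set $\psi \defas \omega|E - \sym \bar L|^2 + J|L - \bar L|^2$, $m(t) \defas m(s,\bar F(t))$, and $m_*(t) \defas m_*(s,\bar F(t))$. Then
\begin{equation}\label{ode1}
\sqrt{m(t)} \le C\sqrt{m(0)} + C \int_0^t \Big( \fint_{B_s(x)} \psi \Big)^{1/2} \di t'.
\end{equation}
If $d=2$, or if $\dot\theta \ge \gamma>0$, then with a constant depending also on $\gamma$
\begin{equation}\label{ode2}
m_*(t) \le Cm_*(0) + C \int_0^t \fint_{B_s(x)} \psi \di t'.
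\end{equation}
\end{lemma}

\begin{proof}
The matrix $M \defas F\bar F^{-1}$ satisfies $\dot M = (L - \bar L)M + \bar L(M - \Id) - (M - \Id)\bar L$. Hence
\begin{equation}\label{q_dot}
|\dot q| \le C \mathbf 1_{\{q<1/4\}} \big( \sqrt q\, |L - \bar L| + |\bar L| q \big).
\end{equation}
On $\{q<\frac14\}$, the functions $\omega\ell$ and $J^{-1}$ are bounded. With \eqref{omega_dot} we get $\partial_t(\omega q) \le C\sqrt{\omega q}\sqrt\psi + C|\bar L|\omega q$. We average over $B_s(x)$ and obtain \eqref{ode1} from the Cauchy-Schwarz and Gronwall inequalities. For $d=2$ this implies \eqref{ode2}. For $d=3$, \eqref{log_ode} and \eqref{q_dot} give
\[
\partial_t(\omega\ell q) \le C\omega q|E|^2 + \omega\ell|\dot q| \le C\psi + C(1 + |\bar L|^2)\omega\ell q,
\]
and we use Gronwall's inequality again.
\end{proof}

\section{Existence of weak solutions}\label{sec:existence}

Let $\eps_n \to 0$. We add the index $n$ to the approximate solutions only where needed. By \eqref{basic}, the maps $y_n$ and $y_n^{-1}$ are equicontinuous in space, and $y_n$ and $\theta_n$ are equi-Lipschitz in time with values in $W^{1,6/5}$ and $\R$. Along a subsequence, $y_n \to y$ and $\theta_n \to \theta$ uniformly, and $v_n \to v$ weakly* in $L^\infty(I;H^1_0)$. Each $y(t)$ is a homeomorphism of $\overline\Omega$ with $y(t)^{-1} \in W^{1,4}$.

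\subsection{Absence of oscillations}

The square-function estimate in the next proof is the $L^2$ case of \cite{Dorronsoro}.

\begin{lemma}[Good particles]\label{lem:good}
Along a subsequence, almost every $x \in \Omega$ has the following properties:
\begin{enumerate}[label={\rm(\alph*)}]
\item $x$ is a Lebesgue point of $\nabla y_0$;
\item $\limsup_{s \to 0} \limsup_n \fint_{B_s(x)} \Xi_n < \infty$, and for $d=3$ the same holds for $\Xi_n'$;
\item $\lim_{i \to \infty} \lim_n \int_I \sqrt{\beta_n(2^{-i})} \di t = 0$, where the balls are centered at $y_n(t,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), pass to weak* limits of $\Xi_n$ and $\Xi_n'$, and recall that a finite measure has finite density a.e. For (c), let $\beta(r,z)$ denote $\beta(r)$ for the ball with center $z$, and let $\chi(\nu) \defas \fint_{B_1(0)} e^{\mathrm i \nu \cdot z'} \di z'$. For fixed $|z'| \le r$, the map $z \mapsto (v - p_r)(z + z')$ arises from $v$ by the Fourier multiplier $e^{\mathrm i \nu \cdot z'} - \chi(r\nu)(1 + \mathrm i \nu \cdot z')$. Its modulus is at most $C\min\{|r\nu|^2,1\}$. By Plancherel's theorem,
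\[
\sum_i \int_{\R^d} \beta(2^{-i},z) \di z \le C \int_{\R^d} |\nu|^2 |\hat v(\nu)|^2 \sum_i \min\{|2^{-i}\nu|^2, |2^{-i}\nu|^{-2}\} \di\nu \le C.
\]
Let $\mathcal B_{n,i}(x)$ be the integral in (c). Minkowski's inequality and a change of variables give
\[
\int_\Omega \Big( \sum_i \mathcal B_{n,i}^2 \Big)^{1/2} \di x \le \int_I \Big( \int_\Omega J_n^{-1} \di x \Big)^{1/2} \Big( \sum_i \int_\Omega \beta_n(2^{-i},z) \di z \Big)^{1/2} \di t \le C.
\]
For fixed $i$, the functions $\mathcal B_{n,i}$ are bounded and equicontinuous by \eqref{diss_bound} and \eqref{basic}. Along a diagonal subsequence they converge uniformly to some $\mathcal B_i$. By Fatou's lemma, $\sum_i \mathcal B_i^2<\infty$ a.e.
\end{proof}

Fix such an $x$. Choose $K_0$ larger than the upper limits in (b), and let $\kappa$ be a small negative power of $2$ as in Lemma \ref{lem:transfer}. Set $s_j \defas \kappa^{2j}$ and $r_j \defas \kappa s_j$. The following statements hold for $j$ large and $n \ge n(j)$, with constants which depend on $x$ but not on $j$ or $n$. Lemma \ref{lem:transfer} applies at all times with $s = s_j$ and $\vt = \kappa^2$. From $B_{r_j} \subset y(B_{s_j}(x))$ and (b) we get
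\begin{equation}\label{Lambda}
\int_I \Lambda(r_j) \di t \le C, \qquad \text{and} \quad \int_I \frac{\Lambda(r_j)}{\dot\theta} \di t \le C \quad \text{if } d=3.
\end{equation}
Let $\bar F_{j+1}$ be the path generated by $L_{r_j}$. By \eqref{Lambda}, all these paths are $K$-bounded for one $K$. Write $m_j(t) \defas m(s_j,\bar F_j(t))$, and note that $m_j \le K_0$.

\begin{proposition}[Strong convergence of the strains]\label{prop:strong}
For every $x$ as in Lemma \ref{lem:good},
\begin{equation}\label{no_osc}
\lim_{j \to \infty} \limsup_{n \to \infty} \sup_{t \in I} m_j(t) = 0.
\end{equation}
Consequently, $\nabla y_n(t) \to \nabla y(t)$ strongly in $L^2(\Omega)$ for every $t \in I$.
\end{proposition}

\begin{proof}
\textit{Step 1 (Gronwall argument):} By \eqref{cacc} with $\lambda = 1$ and by \eqref{transfer},
\[
X(r_j) \le C\big( k\beta(r_j) + (\tau_k + k^{-1})\Lambda(r_j) + m_j(1 + \Lambda(r_j)) + r_j^2 \big).
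\]
If $d=2$, then $\tau_k \le \mu \le Cm_j$. If $d=3$, then \eqref{transfer}, (b), and \eqref{Lambda} give
\[
\Big( \int_I \sqrt{\tau_k \Lambda(r_j)} \di t \Big)^2 \le \int_I \dot\theta\, \tau_k \di t \int_I \frac{\Lambda(r_j)}{\dot\theta} \di t \le \frac{C}{\log(1+k)}.
\]
We combine this with \eqref{ode1} and \eqref{transfer_back}, and use the Cauchy-Schwarz inequality and \eqref{Lambda} for the term containing $m_j$. In both dimensions we find
\[
m_{j+1}(t) \le C\Big( m_{j+1}(0) + k \Big( \int_I \sqrt{\beta(r_j)} \di t' \Big)^2 + \frac{1}{\log(1+k)} + r_j^2 + \int_0^t m_j \di t' \Big).
\]
Let $\mathcal M(t) \defas \limsup_j \limsup_n \sup_{[0,t]} m_j$. We let $n \to \infty$, then $j \to \infty$, and finally $k \to \infty$. By (a), (c), and Fatou's lemma, $\mathcal M(t) \le C\int_0^t \mathcal M \di t'$. Hence $\mathcal M = 0$, which is \eqref{no_osc}.

\textit{Step 2 (Strong convergence):} Fix $t$. We know that $F_n(t) \rightharpoonup \nabla y(t)$ in $L^8$. Let $\Theta$ be the weak $L^4$-limit of $|F_n(t)|^2$ along any subsequence. By \eqref{q_bounds},
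\[
0 \le \fint_{B_{s_j}(x)} \big( \Theta - |\nabla y(t)|^2 \big) \le \limsup_n \Big( \fint_{B_{s_j}(x)} |F_n(t)|^2 - \Big| \fint_{B_{s_j}(x)} F_n(t) \Big|^2 \Big) \le C \limsup_n m_j(t).
\]
Lebesgue's differentiation theorem and \eqref{no_osc} give $\Theta = |\nabla y(t)|^2$ a.e. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}

In this subsection, $F$, $J$, $\omega$, $L = \dot F F^{-1}$, and $E$ refer to the limit. By Proposition \ref{prop:strong}, \eqref{basic}, and Fatou's lemma, $F(t) \in GL^+(d)$ a.e.\ and $\int_\Omega \omega(t) \di x \le C$ for all $t$. We may assume that $F_n \to F$ a.e.\ in $I \times \Omega$. By Lemma \ref{lem:log}, the functions $\omega_n(t)$ are equi-integrable, uniformly in $t$.

We have $\dot y_n \rightharpoonup \dot y$ and $\dot F_n \rightharpoonup \dot F$ in $L^{6/5}(I \times \Omega)$. The bound \eqref{diss_bound} and Egorov's theorem then show that, weakly in $L^2(I \times \Omega)$,
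\[
\sqrt{\omega_n} E_n \rightharpoonup \sqrt\omega E, \qquad \sqrt{J_n} L_n \rightharpoonup \sqrt J L, \qquad \sqrt{J_n}\, \dot y_n \rightharpoonup \sqrt J\, \dot y.
\]
Since $\sqrt{J_n} \to \sqrt J$ in $L^2$, we can pass to the limit in $\int_I \int_\Omega J_n L_n (\phi \circ y_n) = \int_I \int_\Omega (\zeta_{\eps_n} * \nabla v_n) \phi$ for continuous $\phi$. A change of variables gives $L = \nabla v \circ y$. In the same way, $\dot y = v \circ y$.

The tensors $\bV(F_n,\theta_n)/\omega_n$ are bounded and converge a.e. Hence $\int_{I'} \int_\Omega \xi \le \liminf_n \int_{I'} \cD_n$ for each interval $I' \subset I$, by \eqref{balance} and weak lower semicontinuity. So $(y,\theta)$ is a process and \eqref{weak_entropy} holds. By \ref{W3} and Vitali's theorem, $\int_\Omega W(F_n(t)) \to \int_\Omega W(F(t))$ for all $t$. Thus \eqref{weak_energy} follows from \eqref{scheme} and \eqref{balance}.

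Finally, we test \eqref{elliptic} with $\vphi \in C_c^\infty(I \times \Omega;\R^d)$. Replacing $\vphi(z)$ and $\nabla\vphi(z)$ by their values at $y_n(x)$ in the definition of $\bA$, $G$, and $g$ causes an error of at most $C\eps_n \int w_n(1 + |e(v_n)|) \di z \le C\eps_n$. Therefore
\begin{equation}\label{approx_force}
\int_I \int_\Omega \Big( \big( S(F_n) + \bV(F_n,\theta_n) E_n \big) : (\nabla\vphi \circ y_n) - f \cdot (\vphi \circ y_n) \Big) \di x \di t \to 0.
\end{equation}
By Vitali's theorem, $S(F_n) \to S(F)$ in $L^1$ and $\bV(F_n,\theta_n)/\sqrt{\omega_n} \to \bV(F,\theta)/\sqrt\omega$ in $L^2$. Hence the stress in \eqref{approx_force} converges weakly in $L^1$ to $PF^T$. This gives \eqref{weak_force}. \qed

\section{Partial regularity}\label{sec:regularity}

We now work under the assumptions of Theorem \ref{thm:regularity}. In particular, $\dot\theta_n \ge \gamma>0$ if $d=3$.

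\subsection{Decay of the strain excess}

The following criterion concerns the approximate solutions and is uniform in $\eps$.

\begin{proposition}[Regularity criterion]\label{prop:criterion}
For each $K_1$ there are $\kappa, \delta \in (0,1)$ and $K, C_2>0$ with the following property. Let $B_s(x) \subset\subset \Omega$, $\kappa s \ge 4\eps$, and let $\bar F_0$ be a $K_1$-bounded path. Suppose that
\begin{equation}\label{smallness}
\int_I \Lambda(\kappa s) \di t \le K_1, \qquad s + s^\alpha [\nabla y_0]_{C^\alpha(B_s(x))} + \sup_I m_*(s,\bar F_0) + \int_I Y(\kappa s) \di t \le \delta.
\end{equation}
Then for each $\sigma \in [4\eps/\kappa, s]$ there is a $K$-bounded path $\bar F$ with $\sup_I m_*(\sigma,\bar F) \le C_2(\sigma/s)^{2\alpha}$.
\end{proposition}

\begin{proof}
\textit{Step 1 (Choice of constants):} Take $K \ge \max\{K_1, \sqrt{K_1} + 1\}$ such that every $\bar L$ with $\|\bar L\|_{L^2} \le \sqrt{K_1} + 1$ generates a $K$-bounded path. By \eqref{q_bounds} there is $K_0$ such that $\fint \omega \le K_0$ on every ball on which $m_* \le 1$ for some $K$-bounded matrix. Fix $\kappa$ by Lemma \ref{lem:transfer}. Then fix $\vt \le \min\{\kappa^2,\frac1{16}\}$ with $C_1\vt^2 \le \frac14 \vt^{2\alpha}$. Below, constants depend on these choices, but not on the small numbers $\delta_1$ and $\delta$, which are chosen in this order.

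Let $s_i \defas \vt^i s$, $r_i \defas \kappa s_i$, and $\Lambda_0 \defas \Lambda(r_0)$. Let $\bar F_{i+1}$ be generated by $L_{r_i}$, and set
\[
\mathcal M_j(t) \defas \max_{i \le j} \vt^{-2\alpha i} m_*(s_i,\bar F_i(t)).
\]
We claim that $\mathcal M_j \le \delta_1$ on $I$ and that $\bar F_0,\dots,\bar F_j$ are $K$-bounded. This holds for $j=0$ if $\delta \le \delta_1$. We assume it for some $j$ with $r_j \ge 4\eps$, and prove it for $j+1$. The proposition then follows by choosing $j$ with $s_{j+1}<\sigma \le s_j$.

\textit{Step 2 (Velocity):} Let $i \le j$ and $\delta_1 \le \vt^d$. Then $m_*(s_i,\bar F_i) \le 1$ and $m_*(s_{i+1},\bar F_i) \le 1$, so all of Lemma~\ref{lem:transfer} applies with $s = s_i$. In particular, $\mu_* \le C\vt^{2\alpha i}\mathcal M_j$ on $B_{r_i}$. Set $Y_i \defas \vt^{-2\alpha i} Y(r_i)$ and $\hat Y \defas \max_{i \le j} Y_i$. Summing $|L_{r_{i+1}} - L_{r_i}| \le C\sqrt{Y(r_i)}$ gives $|L_{r_i} - L_{r_0}|^2 \le C\hat Y$. For small $\delta_1$, Lemma~\ref{lem:decay} yields
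\[
Y_{i+1} \le \tfrac12 Y_i + C\hat\Pi, \qquad \vt^{-2\alpha i} X(r_i) \le C(Y_i + \hat\Pi), \qquad \text{where } \hat\Pi \defas \mathcal M_j(1 + \Lambda_0 + \hat Y) + \delta.
\]
Thus $\hat Y \le Y_0 + 2C\hat\Pi$. After decreasing $\delta_1$, we can absorb the term $\mathcal M_j \hat Y$. For all $i \le j$ we obtain
\begin{equation}\label{velocity_iter}
|L_{r_i} - L_{r_0}|^2 + \vt^{-2\alpha i} X(r_i) \le C\big( Y_0 + \delta + \mathcal M_j(1 + \Lambda_0) \big).
\end{equation}
By \eqref{smallness}, $\|L_{r_i} - L_{r_0}\|_{L^2}^2 \le C(\delta + \delta_1) \le 1$. Since $\|L_{r_0}\|_{L^2}^2 \le K_1$, the path $\bar F_{j+1}$ is $K$-bounded.

\textit{Step 3 (Strain):} At $t=0$ we have $m_*(s_{i+1},\bar F_{i+1}) \le C\delta\vt^{2\alpha i}$ by the H\"older bound in \eqref{smallness}. We apply \eqref{ode2} on $B_{s_{i+1}}(x)$ for each $i \le j$, and insert \eqref{transfer_back} and \eqref{velocity_iter}. This gives
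\[
\mathcal M_{j+1}(t) \le C\delta + C\int_0^t (1 + \Lambda_0) \mathcal M_{j+1} \di t'.
\]
By Gronwall's inequality, $\mathcal M_{j+1} \le C\delta e^{C(T + K_1)}$. The constants do not depend on $j$, so this is at most $\delta_1$ for small $\delta$.
\end{proof}

\begin{lemma}[Smallness at almost every particle]\label{lem:start}
Along a subsequence, for a.e.\ $x \in \Omega$ there are $K'$ and $K'$-bounded paths $\bar F_{s,n}$ such that
\[
\limsup_{r \to 0} \limsup_n \int_I \Lambda(r) \di t < K', \qquad \lim_{s \to 0} \limsup_n \sup_I m_*(s,\bar F_{s,n}) = \lim_{r \to 0} \limsup_n \int_I Y(r) \di t = 0.
\]
\end{lemma}

\begin{proof}
It suffices to consider the geometric sequences $s_j$, $r_j$ and the paths $\bar F_j$ of Proposition \ref{prop:strong}, since intermediate radii cost only a fixed factor. The first claim is \eqref{Lambda}. For $d=2$, the second one is \eqref{no_osc}.

Let $d=3$. We may assume that $\min\{\Xi_n',k\}$ converges weakly* in $L^\infty$ to some $\Xi^k$ for each integer $k$. These functions increase to a limit $\Xi^\infty \in L^1(\Omega)$. For $k'>k$ we have
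\[
\omega\ell q \le k\,\omega q + \big( \min\{\Xi_n',k'\} - \min\{\Xi_n',k\} \big) + (\omega\ell - k')_+.
\]
We average, let $n \to \infty$, and then let $k' \to \infty$ using \eqref{tail}. This gives
\[
\limsup_n \sup_I m_*(s_j,\bar F_j) \le k \limsup_n \sup_I m_j + \fint_{B_{s_j}(x)} (\Xi^\infty - \Xi^k).
\]
For a.e.\ $x$, the right-hand side tends to $\Xi^\infty(x) - \Xi^k(x)$ as $j \to \infty$, and then to zero as $k \to \infty$.

For the last claim, use Lemma \ref{lem:decay} on $B_{r_j}$ with $\vt = \kappa^{2i}$, where $i$ is so large that $\vt \le \frac1{16}$ and $C_1\vt^2 \le \frac12$. By \eqref{transfer} and the first two claims, the finite number $\limsup_j \limsup_n \int_I Y(r_j) \di t$ is at most half of itself. Hence it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regularity}}

\textit{Step 1 (H\"older continuity of the strain):} Let $x_0$ be a point as in Lemma~\ref{lem:start}. Take $\kappa$ and $\delta$ from Proposition \ref{prop:criterion} for $K_1 \defas 2^d K'$. Given $s>0$, the equicontinuity of $y_n$ provides a ball $U(x_0)$ around $x_0$ such that
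\[
B_s(x) \subset B_{2s}(x_0), \qquad B_{\kappa s}(y_n(t,x)) \subset B_{2\kappa s}(y_n(t,x_0))
\]
for all $x \in U(x_0)$, $t \in I$, and $n$. We fix $s$ small and apply Lemma \ref{lem:start} with the radii $2s$ and $2\kappa s$. Then \eqref{smallness} holds at all $x \in U(x_0)$ for all large $n$. We let $n \to \infty$ in the conclusion of Proposition \ref{prop:criterion} and use \eqref{q_bounds}. For all $t \in I$, $x \in U(x_0)$, and $\sigma \le s$, we find a $K$-bounded matrix $\bar F$ with
\[
\fint_{B_\sigma(x)} |\nabla y(t) - \bar F|^2 \le C(\sigma/s)^{2\alpha}.
\]
By Campanato's criterion, $\nabla y(t)$ is bounded in $C^\alpha_{\rm loc}(U(x_0))$ uniformly in $t$, and its values are $K$-bounded. Let $\Sigma$ be the complement in $\Omega$ of the union of all $U(x_0)$. It is relatively closed and has measure zero.

\textit{Step 2 (Proof of {\rm (i)}):} On $\Omega \setminus \Sigma$, the map $y(t)$ is a $C^1$-diffeomorphism. We can therefore choose $\vphi = \phi \circ y(t)^{-1}$ with $\phi \in C_c^1(\Omega \setminus \Sigma;\R^d)$ in \eqref{weak_force}. This gives \eqref{force}, that is,
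\[
-\diver(\mathbb B \nabla \dot y) = \diver \partial_F W(\nabla y) + f \quad \text{in } \Omega \setminus \Sigma, \qquad \mathbb B \defas \partial^2_{\dot F} R(\nabla y, 0, \theta).
\]
Locally in $\Omega \setminus \Sigma$ and uniformly in $t$, the function $\dot y = v \circ y$ is bounded in $H^1$, the tensors $\mathbb B$ and $\partial_F W(\nabla y)$ are bounded in $C^\alpha$, and $\mathbb B$ satisfies the Legendre-Hadamard condition by \ref{D2}. The interior Schauder estimate for systems in divergence form \cite[Chapter 5]{GM} bounds $\dot y(t)$ in $C^{1,\alpha}_{\rm loc}$, uniformly in $t$.

\textit{Step 3 (Proof of {\rm (ii)}):} Suppose that $y$ is Lipschitz in time with values in $C^{k,\alpha}_{\rm loc}(\Omega \setminus \Sigma)$, $k \ge 1$. Let $\partial$ be a spatial derivative of order $k-1$, let $\Delta_\sigma$ be a spatial difference quotient, and let $\eta \in C_c^\infty(\Omega \setminus \Sigma)$. For $u \defas \eta \Delta_\sigma \partial y$, the chain rule gives
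\[
\eta \Delta_\sigma \partial P = \mathbb B \nabla \dot u + \mathbb M \nabla u + Q,
\]
where $\mathbb M$ and $Q$ are bounded in $C^\alpha$ uniformly in $t$ and $\sigma$. The divergence of the left-hand side is $(\Delta_\sigma \partial P)\nabla\eta - \eta\Delta_\sigma \partial f$. Here $\Delta_\sigma \partial P$ is a first derivative of an average of translates of $\partial P \in C^\alpha_{\rm loc}$. So this expression is the sum of a bounded function and the divergence of a field bounded in $C^\alpha$. Since $\dot u$ is bounded and has compact support, the Schauder estimate gives $\|\dot u\|_{C^{1,\alpha}} \le C(1 + \|u\|_{C^{1,\alpha}})$. By Gronwall's inequality, both norms are bounded independently of $\sigma$. Hence the hypothesis holds for $k+1$, and (ii) follows by induction. \qed

\section{Uniqueness and prescribed temperatures}\label{sec:rest}

\subsection{Proof of Proposition \ref{prop:ws}}

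Let $(y,\theta)$ be any weak solution. We use the unmollified coefficients $(\bA,G,g,w) \defas (J^{-1}(\bV,S,f,\omega)) \circ y^{-1}$, and mark those of $\tilde y$ with a tilde. The latter are Lipschitz in space, and so is $\nabla \tilde v$. For a.e.\ $x$, the path $F(\cdot,x)$ solves $\dot F = LF$ with $L(\cdot,x) \in L^1(I)$. Hence the chain rule applies along particles, and \eqref{omega_dot} holds because $\dot\theta \ge 0$. In particular, \eqref{weak_entropy} and \eqref{weak_energy} imply $\int (\bA\nabla v + G) : \nabla v \le \int g \cdot v$ for a.e.\ $t$.

By approximation, we may test the force balance of $y$ with $\tilde v$, and that of $\tilde y$ with $u \defas v - \tilde v$. Subtracting both identities from the last inequality, we get
\[
\mathcal X \defas \int_\Omega \big( w|e(u)|^2 + |\nabla u|^2 \big) \di z \le C \int_\Omega \Big( \frac{|\bA - \tilde\bA|^2 + |G - \tilde G|^2}{w} + |g - \tilde g|^2 \Big) \di z.
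\]
Define $q$ with $\bar F = \nabla \tilde y$, and let $m \defas \int_\Omega \omega q \di x$. By \eqref{q_bounds} and Poincar\'e's inequality, $\|y - \tilde y\|_{L^2}^2 \le Cm$. After the change of variables $z = y(x)$, the last integrand is bounded by $C(q + |y - \tilde y|^2 + |\theta - \tilde\theta|^2)$ on $\{q<\frac14\}$, and by $C\omega$ elsewhere. Thus $\mathcal X \le C(m + |\theta - \tilde\theta|^2)$.

Next, $|E| \le |e(u) \circ y| + C$ and $|L - \tilde L| \le |\nabla u \circ y| + C|y - \tilde y|$. So \eqref{omega_dot} and \eqref{q_dot} give $\dot m \le C(m + \mathcal X)$. Finally, we subtract the two energy balances. Using $|W(F) - W(\nabla \tilde y)| \le C\omega\sqrt q$ and $\|\dot y - \dot{\tilde y}\|_{L^1}^2 \le C(m + \mathcal X)$, we find
\[
|\theta - \tilde\theta|^2 \le C\mathcal Z, \qquad \mathcal Z(t) \defas m(t) + \int_0^t (m + \mathcal X) \di t'.
\]
Altogether, $\dot{\mathcal Z} \le C\mathcal Z$ and $\mathcal Z(0) = 0$. Hence $(y,\theta) = (\tilde y,\tilde\theta)$. \qed

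\subsection{Proof of Theorem \ref{thm:prescribed}}

We drop the equation for $\theta$ from \eqref{scheme}. Proposition \ref{prop:scheme} remains valid because $\dot\theta \ge 0$. In both cases, \eqref{energy_ineq} will follow from \eqref{balance} by lower semicontinuity.

(i) Here $\cD \le C \le C'\dot\theta$, so Lemma \ref{lem:log} holds. The proofs of \eqref{weak_force} and of Theorem \ref{thm:regularity} are unchanged.

(ii) For $d=2$, Lemma \ref{lem:log} was used only to obtain the equi-integrability of $\omega_n$ in the proof of Theorem~\ref{thm:existence}. Hence the limit is still a process, and Propositions \ref{prop:strong} and \ref{prop:criterion}, Lemma \ref{lem:start}, and the construction of $\Sigma$ remain valid. We cover a compact subset $U'$ of $U(x_0)$ by balls of radius $\sigma = 4\eps_n/\kappa$ with bounded overlap and apply Proposition \ref{prop:criterion} on each of them. There is $k$, depending only on $K$, such that $\omega_n>k$ forces $q = \frac14$. Therefore
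\[
\sup_{t \in I} \int_{U' \cap \{\omega_n>k\}} \omega_n \di x \le C(\eps_n/s)^{2\alpha} \to 0.
\]
So $\omega_n$ is equi-integrable on compact subsets of $I \times (\Omega \setminus \Sigma)$. On these sets, the stress in \eqref{approx_force} converges weakly in $L^1$ to $PF^T$, as before. It is bounded in $L^1(I \times \Omega)$, and thus a subsequence converges weakly* to $PF^T \di x \di t + \mathbf S$ with $\mathbf S$ concentrated on $I \times \Sigma$. Since $\nabla\vphi \circ y_n$ converges uniformly and vanishes near $\partial\Omega$, \eqref{approx_force} gives the asserted identity. The test functions in Step 2 of the proof of Theorem \ref{thm:regularity} do not see $\mathbf S$, so Steps 2 and 3 apply as well. \qed

\end{document}
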